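# Transparency without Synchronization in Shallow-Water Islands

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a balanced island with uniform arms, broadband cancellation of the reflected wave requires equal travel times. We determine what replaces this condition when the width may vary along each arm, taking all multiple reflections into account. Fix the travel times of the $N$ arms and any balanced widths at the two junctions. With continuous width profiles, a transparent island exists if and only if the travel times are equal. With finitely many jumps in width, one exists if and only if the travel times have rational ratios. We then classify all transparent islands with piecewise constant widths. Their arms are mirror symmetric, their resonances come from one common list by deleting adjacent pairs, and the remaining condition is a single polynomial identity with positive weights. Such islands reflect nothing but in general distort the transmitted wave. Up to a delay and an arbitrarily small error in energy norm, they can turn a pulse into any other pulse with the same amplitude spectrum.

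## I. Introduction

Long waves in a river or canal system travel along nearly one-dimensional channels and scatter where the channels meet. In the linear theory the junction laws are continuity of elevation and conservation of discharge [1]. The same equations govern acoustic ducts and transmission lines. In each setting one would like to know which networks are *transparent*, meaning that an incoming wave of any shape passes through with no reflection.

At a single junction the answer is a balance of widths, known for quantum graphs as a sum rule [2]. Gu, Norton and Nachbin [3] showed that balance is not enough once the network has a cycle. They considered an island with $N$ uniform arms and computed the first generation of reflected waves. It vanishes at all frequencies exactly when the arms have equal travel times, and for $N=2$ they proved the same for the full reflection. They concluded that transparency needs synchronization as well as balance. This raises two questions. Is synchronization forced by the cycle, or only by the uniformity of the arms? If it is not forced, which islands are transparent?

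We answer with three results, all for the full reflection.

1. We find the exact condition on the travel times (Proposition 2, the main result). For continuous widths it is equality, which contains the criterion of [3]. If jumps in width are allowed, it is commensurability. In both cases the balanced junction widths can be prescribed freely.
2. We classify all transparent islands with piecewise constant widths, and give a finite construction of each (Proposition 5).
3. We determine which transmitted waves these islands can approximate (Proposition 6).

Besides [3], the closest work is that of Gerrard, Asaka and Sakai [4]. They add the admittances of graphs joined in parallel and characterize perfect transmission at one fixed momentum. Our Proposition 1 is the channel form of that standard criterion, and the problem here is to satisfy it at every frequency. Reflectionless single channels of variable section are studied in [5]. Microwave circuits matched at all frequencies are well known. The constructions we know use coupled lines [6,7] or absorb the rejected energy [8], and neither mechanism is present in a lossless channel network.

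Several of our tools are classical. The synthesis of one stepped arm is the Schur–Richards algorithm [9,10], and its symmetric case parallels the reconstruction of a persymmetric Jacobi matrix from its spectrum [11]. Distributing a transfer numerator among parallel branches with common poles goes back to Guillemin [12]. The pairing rule that appears below is a form of Gale's evenness condition [13].

Section II sets up the scattering problem. Section III gives an example and states the main result. Section IV contains the classification and its application to pulse shaping, and Section V discusses extensions. The longer proofs are in Appendix A.

## II. Long-wave dynamics and island scattering

As in [3], there is no base flow and the wave speed is one, so lengths are travel times. Let $h$ be the elevation, $B(x)$ the width and $Q$ the discharge. For time dependence $e^{st}$, the linear shallow-water equations are

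$$h_x=-sQ/B,\qquad Q_x=-sBh. \tag{2.1}$$

Both $h$ and $Q$ are continuous across a jump of $B$. This is the junction law at a vertex of degree two.

**Definition 1 (Island).** An island consists of $N$ arms joining a diverging junction $\nu_D$ to a converging junction $\nu_C$, together with semi-infinite channels $e_0$ and $e_\infty$ of width one attached at $\nu_D$ and $\nu_C$. Arm $k$ has length $L_k$. Its width $B_k(x)$ is positive and $C^1$ up to the endpoints on each of finitely many pieces. The island is *stepped* if every $B_k$ is piecewise constant. A *reach* of a stepped arm is a maximal interval of constant width.

The transfer matrix of an arm is defined by

$$\begin{pmatrix}h\\Q\end{pmatrix}(0)=M\begin{pmatrix}h\\Q\end{pmatrix}(L),\qquad M=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad ad-bc=1.$$

Its entries are entire in $s$ and real for real $s$. The entries $a,d$ are even and $b,c$ are odd. Reversing the arm exchanges $a$ and $d$. A uniform piece of width $B$ and length $l$ has

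$$M(B,l)=\begin{pmatrix}\cosh sl&B^{-1}\sinh sl\\B\sinh sl&\cosh sl\end{pmatrix}. \tag{2.2}$$

Equation (2.1) gives the energy identity

$$\operatorname{Re}(\bar hQ)(0)-\operatorname{Re}(\bar hQ)(L)=\operatorname{Re}s\int_0^L\left(B|h|^2+|Q|^2/B\right)dx. \tag{2.3}$$

In particular $b\ne0$ when $\operatorname{Re}s\neq0$.

The admittance matrix maps the elevations at $\nu_D,\nu_C$ to the discharges entering there. For the island it is

$$Y=\sum_{k=1}^NY^{(k)},\qquad Y^{(k)}=\frac1{b_k}\begin{pmatrix}d_k&-1\\-1&a_k\end{pmatrix}. \tag{2.4}$$

By (2.3), each $Y^{(k)}$ has a positive semidefinite Hermitian part for $\operatorname{Re}s>0$. On the imaginary axis it is purely imaginary.

Let $\boldsymbol\alpha$ and $\boldsymbol\beta$ be the incoming and outgoing amplitudes on $e_0,e_\infty$. The junction laws read $\boldsymbol\alpha-\boldsymbol\beta=Y(\boldsymbol\alpha+\boldsymbol\beta)$. Hence $\boldsymbol\beta=S\boldsymbol\alpha$ with $S=2(I+Y)^{-1}-I$. This matrix is a contraction for $\operatorname{Re}s>0$ and is unitary on the imaginary axis. The reflection and transmission coefficients are

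$$R=\frac{1-\det Y+Y_{22}-Y_{11}}{\det(I+Y)},\qquad T=\frac{-2Y_{12}}{\det(I+Y)}. \tag{2.5}$$

They include every generation of scattered waves.

**Definition 2 (Transparency).** An island is transparent if $R\equiv0$.

Since $R$ is meromorphic, this holds as soon as one nonzero pulse of finite energy produces no reflection.

**Proposition 1 (Admittance criterion).** *An island is transparent if and only if*

$$Y_{11}=Y_{22},\qquad Y_{11}^2-Y_{12}^2=1. \tag{2.6}$$

*It is transparent with transmission coefficient $T$ if and only if*

$$Y=\frac1{1-T^2}\begin{pmatrix}1+T^2&-2T\\-2T&1+T^2\end{pmatrix}. \tag{2.7}$$

*Proof.* On the imaginary axis $1-\det Y$ is real and $Y_{22}-Y_{11}$ is imaginary. So $R\equiv0$ exactly when both vanish, and then $S_{22}\equiv0$ as well. Solving $S=2(I+Y)^{-1}-I$ for $Y$ gives (2.7). ∎

Below we write

$$z=e^{-s},\qquad w=\cosh s=\tfrac12(z+z^{-1}),$$

and regard a function of $s$ as a function of $z$ or $w$ when possible. Multiplying all lengths by a common factor only changes the unit of time, so it preserves transparency.

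## III. Transparency without synchronization

We begin with an island whose travel times differ by a factor of three.

**Example 1.** The short arm has length $1$ and width $1/2$. The long arm has three reaches of length $1$, with widths $1/2,\ 1/6,\ 1/2$. By (2.2), the long arm has

$$a=d=\tfrac13w(16w^2-13),\qquad b=\tfrac23(16w^2-1)\sinh s.$$

Adding the two admittances gives

$$Y_{11}=Y_{22}=\frac{w(16w^2-7)}{(16w^2-1)\sinh s},\qquad Y_{12}=-\frac{8w^2+1}{(16w^2-1)\sinh s}.$$

Since

$$w^2(16w^2-7)^2-(8w^2+1)^2=(w^2-1)(16w^2-1)^2,$$

condition (2.6) holds and the island is transparent. Its transmission coefficient is

$$T=z\,\frac{1+2z^2}{2+z^2}=\tfrac12z+\tfrac34z^3-\tfrac38z^5+\cdots.$$

A pulse therefore leaves as a train of delayed copies, and nothing returns upstream. The first cancellation occurs at time $2$. The echo from the end of the short arm has amplitude $-1/4$ on $e_0$, and the echo from the constriction has amplitude $+1/4$.

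The main result says exactly when such a cancellation can be arranged.

**Proposition 2 (Travel times of transparent islands).** *Let $L_1,\dots,L_N>0$, and let $\pi_1,\dots,\pi_N>0$ satisfy $\sum_k\pi_k=1$. Consider islands with arm lengths $L_k$ and junction widths $B_k(0)=B_k(L_k)=\pi_k$.*

1. *There is a transparent one with continuous widths if and only if $L_1=\cdots=L_N$.*
2. *There is a transparent one if and only if $L_j/L_k\in\mathbb Q$ for all $j,k$. In that case it can be chosen stepped, with mirror-symmetric arms.*

The proof is in Appendix A.4. Necessity in part 2 follows from a stronger statement, proved in Appendix A.1.

**Proposition 3 (Commensurability of the jumps).** *Cut the arms of a transparent island at all discontinuities of the width. The lengths of the resulting pieces are integer multiples of one common length.*

**Remark 1.** In [3], commensurability gives cancellation at a discrete set of frequencies. Here it is the exact condition under which the arms can be shaped to cancel reflection at all frequencies. For example, arms of lengths $1$ and $100$ can be made transparent with any division of the width at the junctions. Arms of lengths $1$ and $\sqrt2$ cannot be made transparent by any profile in Definition 1.

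## IV. Classification of transparent stepped islands

### A. Symmetric arms

A *grid arm of order $n$* consists of $2n$ uniform cells of length $1/2$. Neighboring cells may have the same width. By Proposition 3, all arms of a transparent stepped island are grid arms in a suitable unit of time.

**Proposition 4 (Arms with prescribed resonances).**

1. *For a grid arm of order $n$, the entries $a,d$ are polynomials in $w$ of degree at most $n$, and*
$$b=\frac{D(w)}{\sinh s},\qquad D(w)=C\prod_{j=0}^n(w-w_j), \tag{4.1}$$
*where $C>0$ and $1=w_0>w_1>\cdots>w_n=-1$. Moreover $a(w_j)d(w_j)=1$ and $(-1)^jd(w_j)>0$.*
2. *For every polynomial $D$ of this form, exactly one grid arm of order $n$ has $b=D/\sinh s$ and $d(w_j)=(-1)^j$ for all $j$. This arm is mirror symmetric and has $a=d$.*

We call the $w_j$ the *nodes* of the arm. They encode its resonances when the elevation is held at zero at both ends. We denote the arm in part 2 by $\mathcal A[D]$. The proof in Appendix A.2 computes its widths one cell at a time.

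### B. Multi-path islands

Let $\mathcal Q_n$ be the set of real polynomials $q$ of degree at most $n-1$ with $q(0)=1$ and no zeros in $|z|\le1$. For $q\in\mathcal Q_n$ put

$$T_q(z)=z^n\frac{q(1/z)}{q(z)},\qquad W_q(w)=q(z)q(1/z). \tag{4.2}$$

The functions $T_q$ are exactly the real Blaschke products of degree $n$ with $T(0)=0$ and $T(1)=1$. On the unit circle,

$$T_q(e^{-i\omega})=e^{-i\theta(\omega)},\qquad \theta(\omega)=n\omega+2\arg q(e^{-i\omega}). \tag{4.3}$$

The phase $\theta$ increases strictly from $0$ to $n\pi$ on $[0,\pi]$. Define the *nodes of $q$* by $w_j=\cos\omega_j$, where $\theta(\omega_j)=j\pi$ and $0\le j\le n$. Comparing zeros and the leading terms at $z=0$ gives

$$D_q(w):=2^{n-1}\prod_{j=0}^n(w-w_j)=\frac{\sinh s}2\left[z^{-n}q(z)^2-z^nq(1/z)^2\right]. \tag{4.4}$$

**Definition 3 (Paired set).** A set $Z\subseteq\{1,\dots,n-1\}$ is *paired* if it is a disjoint union of pairs $\{j,j+1\}$. The empty set is allowed. We write

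$$G_Z(w)=\prod_{j\in Z}(w-w_j).$$

The polynomial $G_Z$ is nonnegative at every node. We also use the positive linear functional

$$\Lambda_q(f)=\sum_{j=0}^n\frac{f(w_j)}{|D_q'(w_j)|}.$$

**Proposition 5 (Classification).** *A stepped island is transparent if and only if, in a suitable unit of time, it has the following form. There are $n\ge1$, $q\in\mathcal Q_n$, paired sets $Z_1,\dots,Z_N$ and numbers $\gamma_k>0$ such that*

$$W_q=\sum_{k=1}^N\gamma_kG_{Z_k}, \tag{4.5}$$

*and arm $k$ is $\mathcal A[D_q/(\gamma_kG_{Z_k})]$. For this island,*

$$T=T_q,\qquad L_k=n-|Z_k|,\qquad B_k(0)=B_k(L_k)=\gamma_k\Lambda_q(G_{Z_k}). \tag{4.6}$$

The proof is in Appendix A.3. Once $n$ and $q$ are given, (4.5) is a finite linear feasibility problem. Example 1 has $n=3$, $q=1+z^2/2$ and nodes $\pm1,\pm\frac14$. There (4.5) reads

$$2w^2+\tfrac14=\tfrac38+2\left(w^2-\tfrac1{16}\right).$$

**Corollary 1 (Distortionless islands).** *A transparent stepped island transmits by a pure delay if and only if its arms are uniform and of equal length.*

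*Proof.* A pure delay means $q=1$. The $G_{Z_k}$ are monic and $\gamma_k>0$, so (4.5) forces every $Z_k$ to be empty. Then $b_k=\gamma_k^{-1}\sinh ns$, and uniqueness in Proposition 4 shows that arm $k$ is uniform of length $n$. Conversely, uniform arms of equal length act as one uniform channel. ∎

Thus the islands found in [3] are precisely the transparent stepped islands that preserve the shape of every pulse.

### C. Pulse shaping

Not every $T_q$ occurs. For instance, (4.5) forces $W_q$ to be nondecreasing on $[1,\infty)$. These restrictions disappear when a delay and a small error are allowed. We use the convention $\widehat g(\omega)=\int g(t)e^{-i\omega t}dt$.

**Proposition 6 (Attainable pulses).** *For real $\alpha,\varphi\in L^2(\mathbb R)$, the following are equivalent.*

1. *$|\widehat\varphi|=|\widehat\alpha|$ almost everywhere.*
2. *For every $\varepsilon>0$ there are a transparent stepped island and a delay $t_0$ such that the incoming pulse $\alpha$ produces a transmitted wave $\beta_\infty$ with $\|\beta_\infty(\cdot+t_0)-\varphi\|_{L^2}<\varepsilon$.*

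The proof is in Appendix A.5. The reflection is exactly zero, and only the transmitted shape is approximate. Taking $\varphi(t)=\alpha(-t)$ reverses a pulse in time. Taking $\varphi=-\alpha$ turns an elevation into a depression. A long, low wave train can also be focused into any short pulse with the same amplitude spectrum.

## V. Conclusions and extensions

Equal travel times are necessary for transparency when the widths of the arms are continuous. When jumps are allowed, their echoes can cancel those of the junctions at every frequency, and the exact condition becomes commensurability. For stepped islands the cancellation always has the same structure: symmetric arms share one list of resonances, and each omits some adjacent pairs. The absence of a reflected wave therefore does not imply that the arms are synchronized, or that the pulse emerges unchanged.

The results extend directly to a variable depth $H(x)$. In the travel-time coordinate, the equations are (2.1) with $B$ replaced by the admittance $B\sqrt{gH}$. All statements concern the one-dimensional linear model, which neglects two-dimensional effects near a jump.

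Two questions remain open here. We do not know whether profiles with infinitely many jumps can make incommensurate arms transparent. We also have no classification for networks in which the arms are joined by cross channels.

## Appendix A: Proofs

### 1. Proof of Proposition 3

**Step 1: reduction to stepped arms.** On a $C^1$ piece $[0,l]$, put $s=i\omega$ and

$$\chi_\pm=e^{\pm i\omega x}\left(\sqrt B\,h\pm Q/\sqrt B\right).$$

Equation (2.1) becomes

$$\chi_\pm'=\frac{B'}{2B}e^{\pm2i\omega x}\chi_\mp.$$

For bounded initial data, $\chi_\pm$ and $\chi_\pm'$ are bounded uniformly in $\omega$. By the Riemann–Lebesgue lemma, the primitive of $(B'/2B)e^{\pm2i\omega x}$ vanishing at $0$ tends uniformly to zero as $\omega\to\infty$. Integration by parts then gives $\chi_\pm(l)-\chi_\pm(0)\to0$.

With $J(\kappa)=\operatorname{diag}(\kappa,\kappa^{-1})$, the transfer matrix of the piece is therefore

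$$M(B(0),l)\,J\!\left(\sqrt{B(l)/B(0)}\right)+o(1).$$

Using $J(\kappa)M(B,l)=M(B/\kappa^2,l)J(\kappa)$, we move all diagonal factors to the right and obtain

$$M_k(i\omega)=\widetilde M_k(i\omega)J(\kappa_k)+o(1),\qquad\kappa_k>0.$$

Here $\widetilde M_k$ belongs to a stepped arm with the same initial width, jump positions and jump ratios as arm $k$.

Multiply (2.6) by $\prod_kb_k^2$ to get polynomial identities in the matrix entries. Substituting $\widetilde M_kJ(\kappa_k)$ for $M_k$ leaves an error that is a finite trigonometric sum in $\omega$ and tends to zero. Such a sum vanishes identically. Dropping the tildes, we have stepped arms satisfying

$$\sum_k\frac{d_k}{b_k}=\sum_k\frac{\kappa_k^2a_k}{b_k},\qquad\Big(\sum_k\frac{d_k}{b_k}\Big)^2-\Big(\sum_k\frac{\kappa_k}{b_k}\Big)^2=1. \tag{A.1}$$

Put $\pi_k=B_k(0)$. As $s\to+\infty$ we have $d_k/b_k\to\pi_k$ and $1/b_k\to0$, so $\sum_k\pi_k=1$. It remains to show that all reaches are commensurate.

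**Step 2: independent variables.** Suppose they are not. If some arm contains two incommensurate reaches, label it arm 1. Call a reach *native* if its length is a rational multiple of the length of the first reach of arm 1, and *foreign* otherwise.

The reach lengths generate a free abelian subgroup of $\mathbb R$. Its intersection with the rational multiples of a native length is a direct summand of rank one. So the group has a basis $\lambda_1,\dots,\lambda_p$, with $p\ge2$, in which each native length is a positive integer multiple of $\lambda_1$. Choose the unit of time so that $\lambda_1=1$.

Exponentials with distinct exponents are linearly independent. Hence (A.1), with denominators cleared, is an identity of Laurent polynomials in independent variables $X_i=e^{-s\lambda_i}$. Substitute $X_1=z$ and $X_i=\xi^{\eta_i}$ for $i\ge2$. Choose the integers $\eta_i$ so that for each foreign reach the factor $e^{-sl}$ becomes $z^j\xi^m$ with $m\ne0$. Call $\epsilon=\operatorname{sign}m$ the *sign* of that reach. Replacing $\eta$ by $-\eta$ reverses all signs.

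**Step 3: the limit $\xi\to0$.** Write (2.2) as

$$M(B,l)=\tfrac12e^{sl}\,\mathbf v_+\mathbf f_+^{\mathrm T}+\tfrac12e^{-sl}\,\mathbf v_-\mathbf f_-^{\mathrm T},\qquad\mathbf v_\pm=\binom1{\pm B},\quad\mathbf f_\pm=\binom1{\pm1/B}. \tag{A.2}$$

Adjacent reaches have different widths $B,B'$. All the inner products $\mathbf f^{\mathrm T}\mathbf v'=1\pm B'/B$ between them are therefore nonzero.

Consider an arm that contains a foreign reach. The lowest power of $\xi$ in $M_k$ is negative. Its coefficient $M_k^0(z)$ is obtained by keeping only the term with subscript $\epsilon$ in each foreign factor. The lowest power of $z$ in $M_k^0$ is then obtained by keeping the $+$ term in each native factor. Its coefficient is a nonzero multiple of a matrix $\mathbf v\mathbf f^{\mathrm T}$, so no entry of $M_k^0$ vanishes identically.

For all but finitely many $z$, it follows that $1/b_k\to0$ as $\xi\to0$. It also follows that $d_k/b_k$ tends to the ratio of the lower to the upper entry in a column of $M_k^0$. Let the first foreign reach have width $B$ and sign $\epsilon$. Let $a',b',c',d'$ be the transfer entries of the native stretch before it. The limit of $d_k/b_k$ is then $y_k^\epsilon$, where

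$$y_k^\pm(z)=\frac{c'\pm Bd'}{a'\pm Bb'}.$$

If the native stretch is empty, $y_k^\pm=\pm\pi_k$. Otherwise the following hold.

- By the parity of the transfer entries, $y_k^-(z)=-y_k^+(1/z)$.
- By (A.2), $y_k^\pm(0)=\pi_k$. Hence $y_k^+(\infty)=-\pi_k$.
- The function $y_k^+$ has no pole in $|z|\le1$. Indeed, for $\operatorname{Re}s\geq0$, the solution ending at $(h,Q)=(1,B)$ starts with $\operatorname{Re}(\bar hQ)\ge B$ by (2.3), so it starts with $h\ne0$. Consequently $y_k^-$ has no pole in $|z|\ge1$.

Arms made only of native reaches do not depend on $\xi$, and their admittances have poles only on $|z|=1$. The second identity in (A.1) therefore tends to $\mathcal F^2-\mathcal G^2=1$, where

$$\mathcal F=\sum_{\text{native arms}}\frac{d_k}{b_k}+\sum_{\text{other arms}}y_k^{\epsilon_k},\qquad\mathcal G=\sum_{\text{native arms}}\frac{\kappa_k}{b_k}.$$

**Step 4: contradiction.** Suppose first that arm 1 contains a foreign reach. Choose the sign of $\eta$ so that $\epsilon_1=+$. Let $f$ be the sum of the $y_k^+$ over all mixed arms that begin with a native reach and have $\epsilon_k=+$. Then $f(0)=-f(\infty)>0$, so the rational function $f$ is nonconstant and has a pole $z_0$ with $1<|z_0|<\infty$. Every other term of $\mathcal F$, and every term of $\mathcal G$, is holomorphic at $z_0$. This contradicts $\mathcal F^2-\mathcal G^2=1$.

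In the remaining case, the reaches within each arm are commensurate. Then arm 1 is entirely native and some other arm is entirely foreign. Choose the sign of $\eta$ so that this arm has $\epsilon_k=-$. Now $\mathcal G(0)=0$ and $\mathcal F(0)=\sum_k\pm\pi_k$, with both signs present. Thus $|\mathcal F(0)|<1$, again a contradiction. ∎

### 2. Proof of Proposition 4

**Part 1.** The matrix of each cell is $z^{-1/2}$ times a polynomial of degree one in $z$. So the entries of $M$ are Laurent polynomials with exponents between $-n$ and $n$. By parity, $a$ and $d$ are polynomials in $w$ of degree at most $n$, and $b/\sinh s$ is one of degree at most $n-1$.

Let $F=d/b$. Remove the first cell, of width $B$, and let $F_1$ be the same ratio for the remainder. Equation (2.2) gives

$$\frac{B-F}{B+F}=z\,\frac{B-F_1}{B+F_1}. \tag{A.3}$$

The ratio for the empty arm is $\infty$. Changing $B$ in the expression $(B-F)/(B+F)$ composes it with an automorphism of the disc. By induction, the left side of (A.3) is a Blaschke product of degree $2n$.

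This product equals $-1$ at $2n$ distinct points of the unit circle. These points are the poles of $F$, and so they are all the zeros of the polynomial $z^nb$. They consist of $\pm1$ and $n-1$ conjugate pairs. This proves (4.1), with $C>0$ because $b>0$ for $s>0$.

Choose $\zeta_j$ on the unit circle with real part $w_j$, and put

$$K_j(z)=\frac{\sinh s}{w-w_j}=\frac12\left(\frac{\zeta_j+z}{\zeta_j-z}+\frac{\bar\zeta_j+z}{\bar\zeta_j-z}\right). \tag{A.4}$$

Then $K_j(0)=1$ and $\operatorname{Re}K_j>0$ in the disc. Partial fractions in $w$ give

$$F=\sum_{j=0}^n\frac{d(w_j)}{D'(w_j)}K_j. \tag{A.5}$$

Since $\operatorname{Re}F>0$ in the disc and each pole is present, all the coefficients are positive. The sign of $D'(w_j)$ is $(-1)^j$, so the same holds for $d(w_j)$. Finally, $ad-bc=1$ gives $ad=1$ at the nodes.

**Part 2.** Let $d^\circ$ be the polynomial of degree at most $n$ with $d^\circ(w_j)=(-1)^j$, and put $b^\circ=D/\sinh s$. Then

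$$F:=\frac{d^\circ}{b^\circ}=\sum_j\frac{K_j}{|D'(w_j)|}$$

is a real rational function of degree $2n$. It has positive real part in the disc, is imaginary on the circle, and has a pole at $z=1$.

Put $B=F(0)>0$ and define $F_1$ by (A.3). The left side of (A.3) is a Blaschke product that vanishes at $0$ and equals $-1$ at $1$. Hence $F_1$ has the same properties as $F$, with degree smaller by one, unless it is the constant $\infty$. After $2n$ steps we reach that constant. The successive values of $B$ are the widths of a grid arm with $d/b=F$. They are uniquely determined, because (A.3) forces $B=F(0)$ at each step.

By part 1, this arm has $(b,d)$ equal to a constant multiple of $(b^\circ,d^\circ)$. The constant is one, since $d=d^\circ=1$ at $s=0$. At all $n+1$ nodes we have $a=1/d=d$, so $a\equiv d$. The reversed arm therefore has the same $F$, and by uniqueness it is the same arm. ∎

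### 3. Proof of Proposition 5

For $q\in\mathcal Q_n$, define

$$A_q(w)=\tfrac12\left[z^{-n}q(z)^2+z^nq(1/z)^2\right]=\tfrac12W_q\left(T_q^{-1}+T_q\right).$$

This polynomial has degree $n$ and satisfies $A_q(w_j)=(-1)^jW_q(w_j)$. By (4.4), condition (2.7) with $T=T_q$ is

$$Y=\frac{\sinh s}{D_q}\begin{pmatrix}A_q&-W_q\\-W_q&A_q\end{pmatrix}. \tag{A.6}$$

The diagonal entry on the right is $(1+T_q^2)/(1-T_q^2)$. Expanding it as in (A.5) and setting $z=0$ gives

$$\Lambda_q(W_q)=1\qquad\text{for every }q\in\mathcal Q_n. \tag{A.7}$$

**Sufficiency.** Suppose (4.5) holds. Deleting a paired set from the list of nodes preserves the parity of the position of every remaining node. So arm $k$ has order $n-|Z_k|$, and it satisfies $a_k=d_k$ and $d_k(w_j)=(-1)^j$ for $j\notin Z_k$. By (2.4),

$$Y_{12}=-\frac{\sinh s}{D_q}\sum_k\gamma_kG_{Z_k},\qquad Y_{11}=Y_{22}=\frac{\sinh s}{D_q}\sum_k\gamma_kG_{Z_k}d_k.$$

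The first sum is $W_q$. The second has degree at most $n$ and equals $(-1)^jW_q(w_j)$ at all $n+1$ nodes, so it is $A_q$. Thus (A.6) holds. The junction width in (4.6) is the value of (A.5) for arm $k$ at $z=0$.

**Necessity.** By Proposition 3, we may assume that all reaches have integer length. Then $T$ is a real rational function of $z$, bounded in the disc and of modulus one on the circle. As $s\to+\infty$ we have $Y_{12}\to0$, so $T=0$ at $z=0$.

As $s\to0$, we have $d_k\to1$ and $b_k\sim s\int dx/B_k$. Hence $Y_{11}/Y_{12}\to-1$, and (2.7) gives $T=1$ at $z=1$. So $T=T_q$ for some $n$ and $q\in\mathcal Q_n$, and (A.6) holds.

Now compare residues of $Y/\sinh s$ as a function of $w$. Write $b_k=D_k/\sinh s$. At each of its nodes, arm $k$ contributes

$$\frac1{D_k'}\begin{pmatrix}d_k&-1\\-1&a_k\end{pmatrix}.$$

By Proposition 4, this matrix is nonzero and positive semidefinite. Residues of different arms therefore cannot cancel, and every node of arm $k$ is a node $w_j$ of $q$.

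By (A.6), the total residue at $w_j$ annihilates $(1,(-1)^j)^{\mathrm T}$. Each positive semidefinite summand must do the same. Thus $d_k(w_j)=(-1)^j$ at every node of arm $k$.

The nodes of arm $k$ include $w_0$ and $w_n$, and the sign of $d_k$ alternates along them. So the omitted indices occur in runs of even length and form a paired set $Z_k$. It follows that $D_k=D_q/(\gamma_kG_{Z_k})$ for some $\gamma_k>0$, and that arm $k$ is $\mathcal A[D_k]$. Comparing the off-diagonal entries of (2.4) and (A.6) gives (4.5). ∎

### 4. Proof of Proposition 2

**Part 1.** Uniform arms of equal length and total width one are transparent. Conversely, suppose a transparent island has continuous widths. The stepped arms in Step 1 of Appendix A.1 are then uniform, and (A.1) becomes

$$\sum_k\pi_k\coth sL_k=\sum_k\kappa_k^2\pi_k\coth sL_k,$$

$$\Big(\sum_k\pi_k\coth sL_k\Big)^2-\Big(\sum_k\frac{\kappa_k\pi_k}{\sinh sL_k}\Big)^2=1.$$

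Let $L_*=\min_kL_k$. Let $\sum^*$ run over the arms of length $L_*$, and put $\pi_*=\sum^*\pi_k$. Comparing the coefficients of $e^{-2sL_*}$ as $s\to+\infty$ gives

$$\pi_*=\sum\nolimits^*\kappa_k^2\pi_k,\qquad\pi_*=\Big(\sum\nolimits^*\kappa_k\pi_k\Big)^2.$$

The Cauchy–Schwarz inequality yields $\pi_*\le\pi_*^2$. Hence $\pi_*=1$, and all arms have length $L_*$.

**Part 2.** Necessity follows from Proposition 3. For sufficiency, choose the unit of time so that every $L_k$ is an even integer. Label the arms so that $n=L_1$ is the largest length. The sets $Z_k=\{1,\dots,n-L_k\}$ are paired, and $Z_1$ is empty. We will solve (4.5) with the prescribed junction widths by a degree argument.

*The homotopy.* The coefficients of $q$ identify $\mathcal Q_n$ with a bounded open subset of $\mathbb R^{n-1}$, on which the nodes depend continuously. For $0\le\tau\le1$, put

$$\pi_1^\tau=1-\tau+\tau\pi_1,\qquad\pi_k^\tau=\tau\pi_k\quad(k\ge2),$$

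and define

$$\gamma_k=\frac{\pi_k^\tau}{\Lambda_q(G_{Z_k})},\qquad\Phi=W_q-\sum_k\gamma_kG_{Z_k}.$$

The denominators are positive. The polynomial $\Phi$ has degree at most $n-1$ in $w$, and $\Lambda_q(\Phi)=0$ by (A.7). So if $\Phi$ is constant, it is zero.

Let $\Psi(\tau,q)\in\mathbb R^{n-1}$ list the coefficients of $z,\dots,z^{n-1}$ in $\Phi$. The map $\Psi$ is continuous, and $\Psi=0$ is equivalent to (4.5). By Proposition 5, a zero at $\tau=1$ gives the required island.

At $\tau=0$, the vector $\Psi$ lists the coefficients of $z,\dots,z^{n-1}$ in $q(z)q(1/z)$. Its only zero is $q=1$, and its derivative there is the identity.

*A uniform bound on $\gamma_1$.* Suppose $\Psi(\tau,q)=0$. The arms with $\gamma_k>0$ form a transparent island, so

$$(Y_{11}+Y_{12})(Y_{11}-Y_{12})=1.$$

At each point of the disc, one of these two factors has real part at most one. Every arm is symmetric, so by (2.3) it contributes a nonnegative real part to both factors. Therefore

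$$\operatorname{Re}Y_{11}^{(1)}-|Y_{12}^{(1)}|\le1\qquad(|z|<1). \tag{A.8}$$

By (A.5), $Y_{11}^{(1)}=\sum_j\rho_jK_j$ with $\rho_j>0$ and $\sum_j\rho_j=\pi_1^\tau\ge\pi_1$. Choose $j$ with $\rho_j\ge\pi_1/(n+1)$, and set

$$\delta=\frac{\pi_1}{4(n+1)},\qquad z=(1-\delta)\zeta_j.$$

Equation (A.4) gives $\operatorname{Re}Y_{11}^{(1)}\ge\rho_j/(2\delta)\ge2$. By (A.8), $|Y_{12}^{(1)}|\ge1$ at this point.

The polynomial

$$E_q(z)=q(z)^2-z^{2n}q(1/z)^2$$

has degree $2n$ and leading coefficient $-1$. Its zeros are the points $\zeta_i,\bar\zeta_i$ of the unit circle. By (4.4), $Y_{12}^{(1)}=-2\gamma_1z^n/E_q(z)$. Hence

$$\gamma_1\ge\tfrac12|E_q(z)|\ge\tfrac12\delta^{2n}.$$

*Compactness.* Every $G_{Z_k}$ is nonnegative at the nodes, and $G_{Z_1}=1$. So (4.5) implies

$$|q(\zeta)|^2\ge\tfrac12\delta^{2n}\qquad\text{at every zero }\zeta\text{ of }E_q. \tag{A.9}$$

Suppose a sequence of solutions $q_\nu$ converged to a boundary point $q_\infty$ of $\mathcal Q_n$. Then $q_\infty$ has a zero $\zeta$ on the unit circle. Its coefficients are real, so $q_\infty(1/\zeta)=0$ as well, and $E_{q_\infty}(\zeta)=0$. By continuity of roots, there are zeros $\zeta^{(\nu)}$ of $E_{q_\nu}$ converging to $\zeta$. Then $q_\nu(\zeta^{(\nu)})\to0$, which contradicts (A.9).

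All zeros of $\Psi(\tau,\cdot)$, for $0\le\tau\le1$, thus lie in one open set whose closure is a compact subset of $\mathcal Q_n$. The Brouwer degree on this set equals one at $\tau=0$. It is invariant under a homotopy with no zeros on the boundary, and a map of nonzero degree has a zero [14]. Hence $\Psi(1,\cdot)$ has a zero. ∎

### 5. Proof of Proposition 6

For a transparent island, $\widehat\beta_\infty=T\widehat\alpha$ with $|T|=1$. Statement 2 therefore implies statement 1 by Plancherel's theorem.

Conversely, write $\widehat\varphi=e^{-i\psi}\widehat\alpha$, with $\psi$ odd, measurable and bounded. Choose the unit of time so that the part of $\widehat\alpha$ outside $(-\pi,\pi)$ contributes an error below $\varepsilon/2$. Call $q$ *realizable* if (4.5) has a solution for some $n$.

By (4.3), with delay $t_0=n$, it suffices to approximate $\psi$ in $L^2(-\pi,\pi)$ by $2\arg q(e^{-i\omega})$ with $q$ realizable. Indeed, a subsequence of the approximants converges almost everywhere, and dominated convergence then applies.

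If $\log q(z)=\sum_{j\ge1}g_jz^j$, then

$$\log W_q(\cos\omega)=2\sum_jg_j\cos j\omega,\qquad2\arg q(e^{-i\omega})=-2\sum_jg_j\sin j\omega.$$

The map from the cosine series to the sine series is an isometry onto the odd functions in $L^2(-\pi,\pi)$. So it is enough to prove the following claim. For each positive continuous $f$ on $[-1,1]$, the function $\log f(\cos\omega)$ is an $L^2$ limit of functions $\log(CW_q(\cos\omega))$, with $C>0$ and $q$ realizable.

**Step 1: approximation by squares.** For even $m$, take the even terms of the Bernstein polynomial:

$$f_m(w)=2^{1-m}\sum_{i\text{ even}}f\!\left(\frac{2i}m-1\right)\binom mi(1+w)^i(1-w)^{m-i}.$$

The weights multiplying $f$ are nonnegative and sum to $1+w^m$. Hence $\min f\le f_m\le2\max f$ on $[-1,1]$. For $|w|<1$, the weak law of large numbers shows that these weights concentrate where $2i/m-1$ is close to $w$. So $f_m(w)\to f(w)$, and $\log f_m(\cos\omega)\to\log f(\cos\omega)$ in $L^2$.

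Fix $m$ and distinct points $v_0,\dots,v_m\in[-1,1]$. The polynomials $U_i=(w-v_i)^m$ form a basis of the polynomials of degree at most $m$. For small $\eta>0$, put

$$W=f_m+\eta\sum_{i=0}^mU_i.$$

Then $\log W$ is uniformly close to $\log f_m$ on $[-1,1]$. Since $W>0$ there, the Fejér–Riesz theorem gives $W=CW_q$, where $C>0$ and $q$ is real of degree $m$, with $q(0)=1$ and no zeros in the closed disc. It remains to show that this $q$ is realizable.

**Step 2: exact realization.** Keep $q$ fixed and let $n\to\infty$. By (4.3), $\omega_j=j\pi/n+O(1/n)$ uniformly in $j$. Every relatively open interval of $[-1,1]$ therefore contains arbitrarily many consecutive nodes. Consequently, any polynomial

$$\prod_{i=1}^{m/2}(w-r_i)^2,\qquad r_i\in[-1,1],$$

is a limit of polynomials $G_Z$ with $Z$ paired and $|Z|=m$. To see this, choose disjoint pairs of adjacent interior nodes converging to the $r_i$.

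Each $U_i$ has this form, and each term of $f_m$ is a positive multiple of a polynomial of this form. Replace them by their approximants to obtain $U_i^{(n)}$ and $f_m^{(n)}$. For large $n$, the $U_i^{(n)}$ are still a basis, and the coordinates of $W-f_m^{(n)}$ in this basis all tend to $\eta>0$. Thus, for large $n$, $W$ is exactly a positive combination of polynomials $G_Z$. Dividing by $C$ gives (4.5), and Proposition 5 supplies the island. ∎
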